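\documentclass[preprint,prl,10pt,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Aspect-ratio law for the superconductor-insulator transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate how the superconductor-insulator transition of an inhomogeneous film depends on the ratio $n=W/L$ of its width to its length. The film is modeled by local Arrhenius barriers that fluctuate with a gradient energy cost. We prove that the activation energy is $T_0=\epsilon-2T_g\ln n+\frac32T_g\ln\ln n$, up to a random term bounded uniformly in $L$. Here $\epsilon$ is the mean barrier and $T_g$ measures its fluctuations. The critical sheet resistance grows as $n^{\theta(2-\theta)}(\ln n)^{-3\theta/2}$ for $\theta=T_g/T<1$, and as $n$ below $T_g$. Above $T_g$ the resistance of wide samples has a Weibull distribution with modulus $(T/T_g)^2$. A logarithmic growth of $T_0$ with length therefore does not require Coulomb interactions, and the two mechanisms can be separated by varying the width.
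\end{abstract}
\maketitle

\section{Introduction}

The disorder at which a thin film stops superconducting can depend on the shape of the film. Kowal and Ovadyahu \cite{1} found that wide and short indium-oxide samples undergo the superconductor-insulator transition (SIT) at a sheet resistance at least twice that of large ones. They also found that the activation energy $T_0$ keeps changing with the length $L$ over tens of microns. They attributed both effects to long-range potential fluctuations, favored by the energy cost of gradients, but derived no law for either.

Compositional disorder and finite-size effects in this material have since been studied further \cite{2}. The main quantitative account of $T_0(L)$ is that of Fistul, Vinokur and Baturina \cite{3}, who compared the data with a collective Coulomb barrier proportional to $\ln L$.

The inhomogeneous scenario has lacked a comparable theory. It is well known that rare paths control conduction through wide barriers \cite{4}, and their probability has been found for Gaussian disorder with slowly decaying correlations \cite{5}. A gradient energy, however, produces a Gaussian free field, which fluctuates equally on all scales. For this field the resistance of a box of fixed shape is known up to subpolynomial factors in its size \cite{6}, and up to bounded factors at high temperature \cite{7}. There are also estimates of level-set crossings in such boxes \cite{8}.

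Here we determine the dependence on aspect ratio, at every temperature and with errors independent of the microscopic scale. We reduce the two-dimensional current flow to a one-dimensional random energy model with logarithmic correlations. The freezing of that model was predicted by Carpentier and Le Doussal \cite{9}, and its distribution by Fyodorov and Bouchaud \cite{10}. Our contribution is the reduction and the resulting laws for the SIT. These are theorems about the model defined below; no new measurements are reported.

\section{Theoretical}

\subsection{Film model}

The film is a square grid of wires with unit mesh. It is infinite along $x$ and has period $W$ along $y$. Contacts cover $x\le0$ and $x\ge L$, where $L\ge10$ and $n=W/L\ge20$ are integers. The resistance per unit length of wire is
\begin{equation}
\rho(z)=R_0\exp\{[\epsilon-\sigma\phi(z)]/T\}.\label{rho}
\end{equation}
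Regions with a positive barrier are insulating. Where the barrier is negative the resistance vanishes by activation, as it does for phase slips. This is a phenomenological law in the spirit of puddle-network models \cite{11}. Annealing lowers $\epsilon$.

The field $\phi$ has the weight $\exp[-(4\pi)^{-1}\int\phi'^2dz]$. It is thus a lattice free field on the nodes, joined by Brownian bridges along the wires \cite{12}. Its mean over the nodes at $x=0$ is absorbed in $\epsilon$. The contacts do not pin $\phi$, since in Ref.~\cite{1} they are deposited on an existing film. Fourier expansion in $y$ gives the standard estimate
\begin{equation}
\langle\phi(z)\phi(z')\rangle=\ln\frac{W}{1+|z-z'|}+O(1)\label{cov}
\end{equation}
for $|x|,|x'|\le W$. If $W\to\infty$ and $x/W,x'/W\to0$, the covariance tends to $-\ln|2\sin\pi d|$ with $d=(y-y')/W$, uniformly away from integer $d$. Distances are taken in the maximum norm.

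Define $T_g=\sigma/\sqrt2$, $\theta=T_g/T$ and $\beta=\sigma/T=\sqrt2\,\theta$. The sheet resistance is
\begin{equation}
R_\square=\frac{nR_0e^{\epsilon/T}}{G},\qquad G=\min_u\int e^{\beta\phi}u'^2dz,\label{G}
\end{equation}
where the voltage $u$ equals 0 on one contact and 1 on the other. The conductance $G$ increases with $\phi$.

Let $h$ be the largest value of $\min\phi$ along a path joining the contacts. In a finite network $\beta^{-1}\ln G\to h$ as $T\to0$, by the usual bottleneck argument \cite{13}. Hence
\begin{equation}
T_0\equiv\lim_{T\to0}T\ln(R_\square/R_0)=\epsilon-\sigma h.
\end{equation}
The sample is insulating for $\epsilon>\epsilon_c=\sigma h$. For $\epsilon<\epsilon_c$ it is superconducting, in the sense that $R_\square\to0$. The critical sheet resistance $R_\square^c(T)$ is $R_\square(T)$ evaluated at $\epsilon_c$.

We write $O_P(1)$ for a random term with the following property. For each $\delta>0$ there is a bound that its modulus exceeds with probability less than $\delta$, for all large $n$ and \emph{all} $L\ge10$. Positive constants $c,C$ may depend on $\beta$, but not on $n$ or $L$.

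\subsection{Known results}

Besides standard random-walk estimates \cite{14}, we use four facts.

\emph{(A) Markov property} \cite{12}. In a square $Q$ one has $\phi=H+\phi_Q$. Here $H$ is the harmonic extension of the boundary values, and $\phi_Q$ is a free field that vanishes on $\partial Q$ and is independent of the exterior. The same decomposition holds in the region left unexplored after revealing $\phi$ on a fixed set and on all clusters of $\{\phi\ge s\}$ that meet it.

\emph{(B) Paths} \cite{12,15}. For $s>0$ the field $\phi_Q$ can be coupled to a Poisson ensemble of random-walk excursions from $\partial Q$, of intensity proportional to $s^2$, on which $\phi_Q>-s$. Take a straight or annular channel of fixed shape and size $L$, in a square of side $O(L)$. By the invariance principle, the excursions running along the whole channel have weight at least $c$. The channel therefore contains a path or circuit with $\phi_Q>-s$, except with probability at most $e^{-cs^2}$. By symmetry the same holds for $\phi_Q<s$.

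\emph{(C) Freezing.} Let $X_1,\dots,X_N$ be centered Gaussian variables on a line or a ring, with
\[
\langle X_jX_k\rangle=\ln\frac{N}{1+|j-k|}+O(1).
\]
Then $\ln(N^{-1}\sum_je^{\beta X_j})=\Phi(N)+O_P(1)$, where
\begin{equation}
\Phi(N)=\begin{cases}
\theta^2\ln N,&\theta<1,\\
\ln N-\frac12\ln\ln N,&\theta=1,\\
(2\theta-1)\ln N-\frac32\theta\ln\ln N,&\theta>1.
\end{cases}\label{Phi}
\end{equation}
The three cases are proved for a reference field on a line in Refs.~\cite{16,17,18}. They extend to the stated class by Kahane's convexity inequality \cite{16}, applied to the Laplace transform of the sum. Indeed, a bounded difference of covariances is dominated by adding one global Gaussian variable to either field. A ring is treated as two arcs.

\emph{(D) Limit distribution.} Suppose in addition that $\theta<1$, and that the covariance tends to $-\ln|2\sin\pi(j-k)/N|$ uniformly away from the diagonal of the ring. Then, in distribution,
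\begin{equation}
\frac1N\sum_j\frac{e^{\beta X_j}}{\langle e^{\beta X_j}\rangle}\to\frac{\xi^{-\theta^2}}{\Gamma(1-\theta^2)},\label{FB}
\end{equation}
where $\xi$ is exponential with unit mean. The formula is that of Ref.~\cite{10}, proved in Ref.~\cite{19}. Independence of the regularization is Theorem 1.1 of Ref.~\cite{20}, applied to the step function $X_j$ with its jumps smoothed over intervals of vanishing total length.

\subsection{Local estimates}

The first estimate is an auxiliary identity. It combines a formula of Yor \cite{21} with a change of variables due to Sabot, Tarr\`es and Zeng \cite{22}. A zero-temperature counterpart is in Ref.~\cite{23}.

Take any finite network of wires in which each component contains a terminal, and let $\phi=0$ at the terminals. Write the dissipation at given terminal voltages as $\sum_{a<b}G_{ab}(u_a-u_b)^2$, with $G_{ab}\ge0$. A superscript 0 denotes the value for $\phi\equiv0$. For groups of terminals put $G_{AB}=\sum_{a\in A,b\in B}G_{ab}$.

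\medskip\noindent\textbf{Lemma 1.} \emph{One has $\langle G_{ab}\rangle=G^0_{ab}$. If $A$ and $B$ partition the terminals, then $\mathrm{Var}\,G_{AB}=\pi\beta^2G^0_{AB}/6$.}

\emph{Proof.} The field $t=\beta\phi/2$ has variance $v=\pi\beta^2/2$ per unit length. Rescale lengths to make this variance 1, which divides all conductances by $v$. Write the conductance of wire $ij$ as $w_{ij}\psi_i\psi_j$, with $\psi=e^t$. Yor's formula states that the joint weight of $w_{ij}$ and the increment $t_i-t_j$ is
\[
e^{-w_{ij}\cosh(t_i-t_j)}\,\nu_{ij}(dw_{ij}),
\]
where the measure $\nu_{ij}$ depends only on the length of the wire.

Allow arbitrary terminal values $t_a$, and let $\mathcal Z(t)$ be the total weight. Integrating over $w$ first leaves a Gaussian integral, so
\[
\mathcal Z(t)/\mathcal Z(0)=\exp\Big[-\tfrac12\sum_{a<b}G^0_{ab}(t_a-t_b)^2\Big].
\]

Alternatively, fix $w$ and replace the interior $t_i$ by $q_i=\sum_jw_{ij}\psi_j/\psi_i$. Let $K=\mathrm{diag}(q)-w$ on the interior nodes. Since $\psi_iK_{ij}\psi_j$ is the Kirchhoff matrix with grounded terminals, $K$ is positive definite. Conversely, if $K$ is positive definite, $K^{-1}$ has positive entries within each interior component. The equations $(K\psi)_i=\sum_aw_{ia}\psi_a$ then have a unique solution, and it is positive.

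The range of $q$ is therefore $\{K>0\}$, whatever the $t_a$. The Jacobian is $\det K$, because $\partial q_i/\partial t_j=-K_{ij}\psi_j/\psi_i$. Put $M_{ab}=w_{ab}+\sum_{ij}w_{ai}K^{-1}_{ij}w_{jb}$. Eliminating the interior nodes gives $G_{ab}=\psi_aM_{ab}\psi_b$ and
\begin{multline*}
\sum_{\rm wires}w_{ij}\cosh(t_i-t_j)=\tfrac12\sum_iq_i+\tfrac12\sum_aM_{aa}\\
+\sum_{a<b}M_{ab}\cosh(t_a-t_b).
\end{multline*}
At fixed $(w,q)$ only the last sum depends on the $t_a$. Equating the two evaluations, in the original units, we obtain
\[
\Big\langle e^{-\sum G_{ab}[\cosh(t_a-t_b)-1]/v}\Big\rangle=e^{-\sum G^0_{ab}(t_a-t_b)^2/2v}.
\]
The average is taken with $\phi=0$ at the terminals.

The terms of second order in $t$ give the means, which are finite by Fatou's lemma. For two groups the identity reads $\ln\langle e^{-\lambda G_{AB}/v}\rangle=-G^0_{AB}\,\mathrm{arccosh}^2(1+\lambda)/2v$. This is analytic at $\lambda=0$, and $\frac12\mathrm{arccosh}^2(1+\lambda)=\lambda-\lambda^2/6+\dots$ gives the variance. $\blacksquare$
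\medskip

Divide the sample into cells $S_j=[0,L]\times[jL,(j+1)L)$. Let $G(S)$ and $h(S)$ be the conductance and threshold of one cell between the contacts. For a side $J$ of a cell, let $Y(J)$ and $h(J)$ be the same quantities between $J$ and the points at distance at least $L$ from it. Let $f_J$ be the voltage that realizes $Y(J)$, equal to 1 on $J$ and 0 at distance $L$ and beyond.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $Q$ have side at most $\kappa L$, and let the cell $S\subset Q$ be at least $2L$ from $\partial Q$. For the field $\phi_Q$ and $s>0$,
\begin{gather*}
P[h(J)\ge s]\le e^{-cs^2},\quad P[h(S)\le-s]\le e^{-cs^2},\\
\langle Y(J)^{3/2}\rangle\le C,\qquad P[G(S)\ge c]\ge c,
\end{gather*}
with constants that may depend on $\kappa$.}

\emph{Proof.} The first line follows from (B), using a circuit around $J$ and a path across $S$.

To bound $Y$, reveal the field on $J$, on the points at distance at least $L$, and on the clusters of $\{\phi_Q\ge s\}$ meeting either set. Let $E_s$ be the event that the inner explored set stays within $0.3L$ of $J$ and the outer one stays beyond $0.7L$. Two circuits from (B) give $P(E_s)\ge1-2e^{-cs^2}$.

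The boundary values of the unexplored network are at most $s$. Raising them to $s$ and shorting each explored set can only increase the conductance. On $E_s$ this gives $Y\le e^{\beta s}G_{AB}$, where $A$ and $B$ are the boundary points of the two sets. A trial voltage linear in the distance from $J$ shows that $G^0_{AB}\le C$. By (A), Lemma 1 applies conditionally on the exploration, so
\[
P(Y>r)\le Ce^{2\beta s}r^{-2}+2e^{-cs^2}.
\]
Taking $s=(\ln r)/8\beta$ gives $P(Y>r)\le Cr^{-7/4}$, which bounds the moment.

For the last claim take $S=S_0$ and $\Pi=[-L,2L]\times[0,L]$. Reveal the exterior and boundary of $\Pi$, and the clusters of $\{\phi_Q\le-s\}$ meeting them. By (B) we can fix $s$ so that, with probability at least $\frac12$, the unexplored network contains the core $[-0.7L,1.7L]\times[0.3L,0.7L]$. Its boundary values are at least $-s$; lower them to $-s$. Let $A$ and $B$ be its boundary points with $x\le0$ and $x\ge L$. Any trial voltage in $S$ extends by constants to $\Pi$, so $G(S)\ge e^{-\beta s}G_{AB}$.

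The conditional mean of $G_{AB}$ is $G^0_{AB}$, the total weight of random-walk excursions from $A$ to $B$. Let $V$ be a middle row of $S$. Excursions that hit $V$ have a weight equal to the clean conductance from $V$ to the boundary. This is at least the clean conductance from $V$ to $\partial\Pi$, hence at least $c$.

From any point of $V$ a walk ends on $A$ with probability at least $c$. It suffices that it follow the core to $x=-L/2$ and then leave $\Pi$ without returning to $x>0$. By time reversal, excursions that start on $A$ and hit $V$ have weight at least $c^2$. The same argument shows that a fraction at least $c$ of them end on $B$.

Thus $\langle G(S)\rangle$ is bounded below. Also $G(S)\le Y(J)$ for the right side $J$ of $S$. The moment bound and the Paley-Zygmund inequality finish the proof. $\blacksquare$
\medskip

It remains to control the harmonic parts. Let $Q_j$ be squares of a common side $\lambda\le W/2$, centered on the sample to within a mesh. They may overlap or coincide. Choose nodes $z_j\in Q_j$ at least $\eta\lambda\ge4L$ from $\partial Q_j$. Let $H_j$ be the harmonic part in $Q_j$, and put
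\[
X_j=H_j(z_j),\qquad\omega_j=\max_{|z-z_j|\le\eta\lambda/2}|H_j(z)-X_j|.
\]

\noindent\textbf{Lemma 3.} \emph{With constants depending only on $\eta$ and $\beta$,
\begin{gather}
\langle X_jX_k\rangle=\ln\frac{W}{\lambda+|z_j-z_k|}+O(1),\label{XX}\\
\langle Fe^{\beta\omega_j}\rangle\le C\langle F\rangle,\label{osc}
\end{gather}
where $F$ is either $e^{\beta X_j}$ or $e^{\beta X_j}/\sum_ke^{\beta X_k}$.}

\emph{Proof.} At points at least $\eta\lambda/8$ from the boundary, $H_j$ is an average of boundary values with weights at most $C/\lambda$. Averaging Eq.~(\ref{cov}) gives Eq.~(\ref{XX}) for any two such points. In particular $\zeta(z)=H_j(z)-X_j$ has bounded variance, and bounded covariance with every $X_k$.

Let $p(z)$ be the exit distribution of a walk from $z_j$ on the square of radius $\lfloor3\eta\lambda/4\rfloor$ around it. The Jensen and Harnack inequalities give
\[
e^{\beta\omega_j}\le C\sum_zp(z)\cosh\beta\zeta(z).
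\]
Inserting $e^{\pm\beta\zeta}$ in a Gaussian average multiplies it by $e^{\beta^2\langle\zeta^2\rangle/2}$ and shifts each $X_k$ by $\pm\beta\langle\zeta X_k\rangle$. These bounded shifts change $F$ by a bounded factor. $\blacksquare$

\section{Results and discussion}

\noindent\textbf{Theorem.} \emph{As $n=W/L\to\infty$, uniformly in $L\ge10$,
\begin{equation}
T_0=\epsilon-T_g\big[2\ln n-\tfrac32\ln\ln n+O_P(1)\big].\label{T0}
\end{equation}
At every fixed $T>0$,
\begin{equation}
\ln(R_\square/R_0)=\epsilon/T-\Phi(n)+O_P(1).\label{R}
\end{equation}
Consequently, up to a factor $e^{O_P(1)}$,
\begin{equation}
\frac{R_\square^c}{R_0}=\begin{cases}
n^{\theta(2-\theta)}(\ln n)^{-3\theta/2},&T>T_g,\\
n/\ln n,&T=T_g,\\
n,&T<T_g.
\end{cases}\label{Rc}
\end{equation}
For $T>T_g$ put $R_*=\Gamma(1-\theta^2)/\langle R_\square^{-1}\rangle$. Then for every $r>0$,
\begin{equation}
P(R_\square>rR_*)\to\exp\big[-r^{(T/T_g)^2}\big].\label{Wb}
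\end{equation}}

Equation (\ref{Rc}) follows by inserting $\epsilon_c$ from Eq.~(\ref{T0}) into Eq.~(\ref{R}). We now prove the other three statements.

\emph{Reduction to one dimension.} Surround each cell $S_j$ by the concentric square $Q_j$ of side $9L$. Apply Lemma 3 with $z_j$ a central node and $\eta=4/9$. Then $\omega_j$ controls $H_j$ within distance $L$ of the cell. Define
\[
Z=\sum_je^{\beta X_j},\qquad Z^\pm=\sum_je^{\beta(X_j\pm\omega_j)}.
\]
Summing Eq.~(\ref{osc}) over $j$ gives $\langle Z^+/Z\rangle\le C$. The Schwarz inequality gives $Z^-/Z\ge Z/Z^+$. By Eq.~(\ref{XX}) and (C), therefore,
\begin{equation}
\ln Z^\pm=\ln n+\Phi(n)+O_P(1).\label{Z}
\end{equation}
The same holds if the sums are restricted to every tenth cell of an arc covering a fixed fraction of the circumference. We call such a set of cells a sparse arc. Its squares are disjoint.

\emph{Resistance.} Let $J_j$ be the right side of $S_j$. The trial voltage $f=\max_jf_{J_j}$ gives
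\[
G\le\sum_jY(J_j)\le\sum_je^{\beta(X_j+\omega_j)}Y_j,
\]
where $Y_j$ is $Y(J_j)$ computed with $\phi_{Q_j}$. Split the cells into at most 19 classes, each with disjoint squares. Condition on the field outside the squares of one class. This fixes the $X_j$ and $\omega_j$ of that class, while $\langle Y_j\rangle\le C$ by Lemma 2. Markov's inequality, applied to each class, gives $\ln G\le\ln Z^++O_P(1)$.

Cutting the wires between cells gives
\[
G\ge\sum_jG(S_j)\ge\sum_je^{\beta(X_j-\omega_j)}g_j,
\]
where $g_j$ is $G(S_j)$ computed with $\phi_{Q_j}$. Choose $k$ well-separated sparse arcs and condition on the exterior of all their squares. The $g_j$ are then independent, with $P(g_j\ge c)\ge c$.

In each arc, the fraction of its sum $Z^-$ carried by cells with $g_j\ge c$ has mean at least $c$. This fraction therefore exceeds $c/2$ with probability at least $c/2$. The chance that all $k$ arcs fail is at most $(1-c/2)^k$. Fix $k$ large and apply Eq.~(\ref{Z}) to each arc. This gives the matching lower bound and proves Eq.~(\ref{R}).

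\emph{Activation energy.} We must show that $h=\mu_n+O_P(1)$, where
\[
\mu_n=\sqrt2\ln n-\frac{3}{2\sqrt2}\ln\ln n.
\]
For $\beta>\sqrt2$, Eq.~(\ref{Z}) reads $\ln Z^\pm(\beta)=\beta\mu_n+O_P(1)$.

A path between the contacts reaches some $J_j$ from distance $L$. Thus
\[
e^{2h}\le\sum_je^{2(X_j+\omega_j)}e^{2h_j},
\]
where $h_j$ is $h(J_j)$ computed with $\phi_{Q_j}$. Lemma 2 gives $\langle e^{2h_j}\rangle\le C$. Conditioning class by class as above yields $2h\le\ln Z^+(2)+O_P(1)$, which is the upper bound.

On a sparse arc,
\[
\max_j(X_j-\omega_j)\ge\ln\frac{Z^-(3)}{Z^-(2)}=\mu_n+O_P(1).
\]
The maximizing cell is determined by the exterior of the squares. By Lemma 2 it is crossed by a path with $\phi_{Q_j}>-s$, except with probability $e^{-cs^2}$. This gives the lower bound and proves Eq.~(\ref{T0}).

\emph{Distribution.} Let $\theta<1$. Lemmas 2 and 3 and the Schwarz inequality show that, for the full field,
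\[
\langle Y(J)\rangle\le Cn^{\theta^2},\qquad\langle G(S)\rangle\ge cn^{\theta^2}.
\]
Hence $\langle G\rangle$ is of order $n^{1+\theta^2}$. We approximate $G$ in three steps, measuring each mean absolute error relative to $\langle G\rangle$.

First, cut the sample into blocks $I_k$ of $\ell$ cells, with at most one shorter block. Let $u_k$ be the optimal voltage in $I_k$. Cutting gives $G\ge\sum_kG(I_k)$. For the converse, let $\chi$ be the maximum of $f_J$ over the sides $J$ along the cuts. The voltage $u=(1-\chi)u_k+\chi f$ is continuous across the cuts and has the correct contact values. Its derivative is
\[
u'=(1-\chi)u_k'+\chi f'+(f-u_k)\chi'.
\]
All the voltages lie in $[0,1]$. For $0<\delta<1$ it follows that
\[
G\le(1+\delta)\sum_kG(I_k)+\frac C\delta\sum\nolimits'Y(J),
\]
where the primed sum has a bounded number of terms per cut. With $\delta=\ell^{-1/2}$, replacing $G$ by $\sum_kG(I_k)$ has relative error $O(\ell^{-1/2})$.

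Second, enclose groups of $m$ blocks in adjacent squares of side $\lambda=m\ell L$. Discard the blocks within $\eta\lambda$ of a square's boundary, and the bounded number left over. All complete blocks have the same mean, so the relative error is $O(\eta+1/m)+o(1)$.

For each of the $N$ remaining blocks, now let $X_k$ be the harmonic part at its center. Let $g_k$ be its conductance in the field $\phi_Q$ of its square. The block has diameter $\lambda/m$. By the gradient estimate for harmonic functions, $|H-X_k|\le C_\eta\omega_k/m$ on it. For large $m$, Eq.~(\ref{osc}) and independence then give
\[
\langle|G(I_k)-e^{\beta X_k}g_k|\rangle\le\frac{C_\eta}{m}\langle e^{\beta X_k}\rangle\langle g_k\rangle.
\]

Third, replace each $g_k$ by its mean. The $g_k$ are independent of the $X_k$, and independent from square to square. By Lemma 2 their moments of order $3/2$ are bounded at fixed $\ell,m,\eta$. Choose $1<p<\min(3/2,\theta^{-2})$. The von Bahr-Esseen inequality \cite{24} bounds the $p$th absolute moment of a sum of independent centered variables by twice the sum of their $p$th absolute moments. Applied to the squares at given $X_k$, it yields
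\[
\Big\langle\Big|\sum_ke^{\beta X_k}(g_k-\langle g_k\rangle)\Big|^p\Big\rangle\le C_{\ell,m,\eta}\,n^{1+p^2\theta^2}.
\]
Divided by $\langle G\rangle^p$, this is of order $n^{(p-1)(p\theta^2-1)}$, which tends to zero.

The first two steps also show that $\langle e^{\beta X_k}\rangle\langle g_k\rangle=\langle G\rangle/N$ for every $k$, up to the stated relative errors. Thus $G/\langle G\rangle$ is approximated in mean by the left side of Eq.~(\ref{FB}).

The $X_k$ satisfy the hypothesis of (C) by Eq.~(\ref{XX}). For blocks in different squares their covariance equals that of $\phi$, by (A). Up to a rotation, block $k$ lies at $y/W=k/N+o(1)$. Hence (D) applies along any sequence of samples with $n\to\infty$. Letting next $m\to\infty$, and finally $\eta\to0$ and $\ell\to\infty$, we obtain $R_\square/R_*\to\xi^{\theta^2}$ in distribution. This is Eq.~(\ref{Wb}). $\blacksquare$
\medskip

These laws reproduce the linear-response trends of Ref.~\cite{1}. At fixed width, $T_0$ grows as $2T_g\ln L$ to leading order. Two samples with a large ratio of lengths therefore lie on opposite sides of the SIT over a range of $\epsilon$, with the shorter one superconducting. At high temperature the spread of $R_\square$ within a batch has the exponent $\theta^2$, whereas $R_\square^c$ has the larger exponent $2\theta-\theta^2$. Samples of similar resistance can thus have quite different critical values. Below $T_g$ it is the total critical resistance $R_\square^c/n$ that stays of order $R_0$.

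A logarithmic $T_0(L)$ at fixed width is accordingly not sufficient evidence for a collective Coulomb barrier. The barrier of Ref.~\cite{3} depends on $L$ in units of the grain size, and Eq.~(\ref{T0}) depends on $L/W$. Enlarging both dimensions by the same large factor raises the former, but changes the latter only by a bounded amount. Increasing $W$ alone lowers our $T_0$ with the same leading slope $2T_g$. Once this slope is measured, the exponents in Eqs.~(\ref{R}) and (\ref{Rc}) and the Weibull modulus contain no free parameter.

The scope of the result should be kept in mind. Equation (\ref{rho}) is assumed rather than derived from a microscopic Hamiltonian, and the logarithmic correlations must extend to the scale $W$. Equations (\ref{T0})--(\ref{Rc}) also hold for an open rectangle occupying a fixed fraction of the circumference, since the lower bounds used only arcs. Equation (\ref{Wb}) is specific to the periodic (Corbino) geometry. We have not determined the limit distribution for $T\le T_g$ or the non-Ohmic response. The bounded terms may matter at $n\lesssim10^3$, so we attempt no numerical fit to Ref.~\cite{1}.

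In summary, barrier fluctuations with a gradient energy make the SIT depend on the aspect ratio at every scale. A single energy $T_g$ fixes the shift of the transition, the growth of the critical sheet resistance, and the statistics of wide samples. Measurements at varying width can test this mechanism against the Coulomb one.

\end{document}
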